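\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ab}{ab}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ot}{\otimes}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\chlk}{\cH_{\lambda,\kappa}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\tr}{\tilde{r}}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for PBW deformations of a twisted
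tensor product of any connected graded algebra with any graded algebra.
Both the relations of the first factor and the action of the second may be
deformed, and no Koszul, finiteness, or characteristic hypothesis is needed.
We determine exactly which sets of syzygies test the PBW property for all such
products. We also bound the degrees of the PBW conditions for an arbitrary
graded ring, with no flatness hypothesis.
\end{abstract}

\title{Deforming actions on arbitrary graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Polishchuk and Positselski~\cite{PP} and Braverman and Gaitsgory~\cite{BG}
reduced the PBW property for filtered versions of a Koszul algebra to identities
in degree three. Shepler and Witherspoon~\cite{SW1} treated the skew group algebra
$S\rtimes G$ of a finite group acting on a Koszul algebra in characteristic
other than~2. Their six conditions allow the action of $G$ to be deformed along
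with the relations of $S$. Related work runs in two directions.
One keeps the Koszul hypothesis and enlarges the algebra in degree zero.
Following~\cite{WW,Khare}, Shepler and Witherspoon~\cite{SW2} replaced $G$ by a
Hopf algebra with bijective antipode, and Positselski~\cite{Po} proved a PBW
theorem for Koszul rings whose graded components are finitely generated and
projective over any base ring. The other direction relaxes the Koszul hypothesis.
Berger and Ginzburg~\cite{BeGi} and Fl{\o}ystad and Vatne~\cite{FV} treated
$N$-Koszul algebras. Cassidy and Shelton~\cite{CS} showed that for a finitely
presented algebra generated in degree one over a field, the PBW property is
decided in degrees bounded by the top degree of $\Tor_3$.
Ardizzoni, Saracco, and \c{S}tefan~\cite{ASS} extended this bound to base rings
over which the generators and relations are projective. In this second group of
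results the bimodule of generators stays fixed, so a group action is not deformed.

Here we remove the Koszul hypothesis and deform the action at the same time.
Theorem~\ref{thm:main} gives PBW conditions for any twisted tensor product of a
connected graded algebra $S$ with a graded algebra $H$, over any field.
The conditions come in three families. The last is indexed by a set $Z$ of
syzygies of $S$, which may be taken to be a basis of $\Tor_3^S(k,k)$.
One would like to know how small $Z$ can be, and in particular whether the
conditions in degree three suffice for all $H$ only when $\Tor_3^S(k,k)$ lies in
degree three. Theorem~\ref{thm:converse} characterizes the sets $Z$ that suffice
for all $H$, and it shows that $\Tor_3$ is not the exact invariant.
For a commutative domain, for instance, syzygies are needed only up to torsion
(Theorem~\ref{thm:comm}). We obtain quadratic algebras with $\Tor_3$ nonzero in
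as high a degree as we please for which the six conditions of~\cite{SW1} still
characterize PBW deformations. In the opposite direction, we give one quadratic
algebra on which a deformed action of a finite group can first obstruct the PBW
property in any given degree above three (Proposition~\ref{prop:sharp}).
Finally, Theorem~\ref{thm:ring} extends the degree bound of~\cite{CS,ASS} to all
graded rings, with no projectivity or flatness assumption and with the bimodule
structure allowed to vary.

We work with syzygies of relations in place of Gerstenhaber brackets.
The principle that the PBW property amounts to lifting syzygies comes from the
theory of standard bases; see Bergman~\cite{Be}, and Golod~\cite{Go} for its
formulation by means of the Shafarevich complex. To this we add that the first
failure to lift is a bimodule homomorphism with values in the undeformed algebra,
and that each such homomorphism is realized by an actual failure over a suitable $H$.
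The model for the first observation is the obstruction module $T^2$ of
commutative deformation theory~\cite{LS}.

Throughout, $k$ is a field and $\ot=\ot_k$. Gradings are by $\NN$, and filtrations
are increasing, exhaustive, and zero in negative degrees. For a graded module $M$
we write $M_{\le n}$, $M_{<n}$, and $M_+=M_{>0}$ for the evident sums of
components, $y_n$ for the component of $y$ of degree $n$, and $|y|$ for the degree
of a homogeneous element. A linear map \emph{lowers degree} if it takes each
$M_n$ into the part of degree less than~$n$.

\section{PBW deformations of twisted tensor products}\label{sec:PBW}

This section contains the definitions and the main statements.
The three theorems are proved in Section~\ref{sec:proofs}, using the lemmas of
Sections~\ref{sec:lift} and~\ref{sec:hom}.

\subsection*{Syzygies}
Let $T$ be a free algebra over a commutative ring $\kk$, on generators with
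degrees in $\NN$. Let $I$ be the ideal generated by a family of homogeneous
relations $r_i$. Let $P$ be the direct sum of the graded bimodules
$T[r_i]T\cong T\ot_{\kk}T$, where $[r_i]$ is a symbol of degree $|r_i|$, and define
\[
\mu:P\longrightarrow T,\qquad a[r_i]b\longmapsto ar_ib .
\]
A \emph{syzygy} is a homogeneous element of $\Ker\mu$. The \emph{trivial
syzygies} $\mu(p)p'-p\mu(p')$, for homogeneous $p,p'$ in $P$, span a subbimodule
containing $I\Ker\mu$ and $(\Ker\mu)I$. Hence
\[
\Pi=\Ker\mu\,/\,(\text{trivial syzygies})
\]
is a graded bimodule over $T/I$. For a set $Z$ of syzygies, $Q_Z$ denotes the
quotient of $\Pi$ by the subbimodule generated by $Z$.

Now let $S$ be any graded $k$-algebra with $S_0=k$. Fix a minimal presentation
\[
S=T/I,\qquad T=T_k(V),\qquad I=(R).
\]
Thus $V$ is a positively graded vector space, and $R\subset T_+^2$ is a graded
subspace with $R\cap(T_+I+IT_+)=0$. Neither need be finite dimensional.
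Here $P=T\ot R\ot T$. We show in Lemma~\ref{lem:tor} that
\begin{equation}\label{eq:tor}
\Pi/(S_+\Pi+\Pi S_+)\cong\Tor_3^S(k,k).
\end{equation}

\begin{defn}
An $S$-bimodule is \emph{left free} if it is $\NN$-graded and has a homogeneous
basis as a left module. A set $Z$ of syzygies of $S$ is a \emph{test set} if
every bimodule homomorphism of negative degree from $Q_Z$ to a left free bimodule
is zero.
\end{defn}

If $Z$ represents a basis of $\Tor_3^S(k,k)$ under~\eqref{eq:tor}, then $Q_Z=0$
by induction on degree, so $Z$ is a test set.

\subsection*{Twisted tensor products}
Let $H$ be any graded $k$-algebra. A \emph{twisted tensor product} of $S$ and $H$
is a graded algebra $A$ that contains $S$ and $H$ as graded subalgebras and for
which multiplication $S\ot H\to A$ is bijective. Then $A$ is a left free
$S$-bimodule. Examples with $H$ in degree zero are $S\rtimes G$ for any group $G$
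and $S\#H$ for any bialgebra $H$, acting so as to preserve the grading.
We do not require $H\ot S\to A$ to be bijective.

Set $L=T\ot H$, a graded $T$-$H$-bimodule containing $T$ and $H$.
Choose a graded complement $T'$ to $I$ in $T$ that contains $k\oplus V$.
Then $L'=T'\ot H$ maps bijectively onto $A$. Let
$\sigma:H\ot V\to L'$ send $h\ot v$ to the representative of the product $hv$ in $A$.
For a skew group algebra, $\sigma(g\ot v)={}^gv\ot g$.

\subsection*{PBW deformations}
By \emph{parameter functions} we mean linear maps
\[
\lambda:H\ot V\longrightarrow L,\qquad \kappa:R\longrightarrow L
\]
that lower degree, with $\lambda(1\ot v)=0$ for all $v$.
Let $\chlk$ be the filtered algebra generated by $V$ and the algebra $H$ with
relations
\[
hv=(\sigma+\lambda)(h\ot v),\qquad r=\kappa(r)
\qquad(h\in H,\ v\in V,\ r\in R),
\]
where $t\ot h$ is read as $th$. Let $\Phi:L\to\chlk$ be the map $t\ot h\mapsto th$.

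Two operations on $L$ express the conditions. The first moves elements of $H$ to
the right. Define a bilinear product $*$ on $L$, not associative in general, by
recursion on the number of factors from $V$ in its second argument:
\begin{equation}\label{eq:star}
(t\ot h)*h'=t\ot hh',\qquad
(t\ot h)*(vy)=\big(t\,(\sigma+\lambda)(h\ot v)\big)*y .
\end{equation}
Then $L_{\le i}*L_{\le j}\subset L_{\le i+j}$ and $\Phi(x*y)=\Phi(x)\Phi(y)$.
For homogeneous $x$ and $y$, the component of $x*y$ of degree $|x|+|y|$ maps to
the product of the images of $x$ and $y$ in $A$.

The second operation applies the relations $\tr=r-\kappa(r)$. Define
\begin{equation}\label{eq:tmu}
\tmu:P\ot H=T\ot R\ot L\longrightarrow L,\qquad a\ot r\ot y\longmapsto a(\tr*y),
\end{equation}
and put $W_n=\tmu\big((P\ot H)_{\le n}\big)$ and $W=\bigcup_nW_n$.
Then $W\subset\Ker\Phi$, and $\tmu-\mu\ot1$ lowers degree.
Choose a graded linear map $\theta:T\to P$ that vanishes on $T'$, is a section of
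$\mu$ on $I$, and sends each $r\in R$ to $[r]$.
The operator $1-\tmu(\theta\ot1)$ fixes $L'$ and lowers degree on $I\ot H$.
Its powers therefore stabilize on each element, and their limit is a projection
$\nu:L\to L'$, the \emph{normal form}. It satisfies
\begin{equation}\label{eq:nu}
\nu(y)\in L_{\le n}\quad\text{and}\quad y-\nu(y)\in W_n
\qquad\text{for } y\in L_{\le n}.
\end{equation}

It follows that the $n$-th filtered piece of $\chlk$ is $\Phi(L'_{\le n})$, and
that $\Phi$ induces a surjection of graded algebras $A\to\gr\chlk$.
We call $\chlk$ a \emph{PBW deformation} of $A$ if this surjection is bijective,
or equivalently if $\Phi$ is injective on $L'$. When each $A_n$ is finite
dimensional, as in~\cite{SW1}, this just says that $\gr\chlk\cong A$.

\begin{thm}\label{thm:main}
Let $A$ be a twisted tensor product of $S$ and $H$. Let $Z$ be a test set for $S$
or, more generally, a set of syzygies for which every $S$-bimodule homomorphism
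$Q_Z\to A$ of negative degree is zero.
Then $\chlk$ is a PBW deformation of $A$ if and only if
\begin{itemize}
\item[(1)] $\nu\big((gh)*v-g*(h*v)\big)=0$ for all $g,h\in H$ and $v\in V$,
\item[(2)] $\nu\big(h*(r-\kappa(r))\big)=0$ for all $h\in H$ and $r\in R$,
\item[(3)] $\nu\big(\sum a(\kappa(r)*b)\big)=0$ for each syzygy $\sum a[r]b$ in $Z$.
\end{itemize}
Moreover, let $\cH$ be a filtered algebra with $\gr\cH\cong A$ for which the
inclusion $H\subset A$ lifts to a filtered algebra homomorphism $H\to\cH$.
(This is automatic if $H$ lies in degree zero.)
Then $\cH$ is isomorphic as a filtered algebra to some $\chlk$ satisfying
{\rm(1)--(3)}.
\end{thm}

The notion of a test set cannot be weakened.

\begin{thm}\label{thm:converse}
For a set $Z$ of syzygies of $S$, the following are equivalent.
\begin{itemize}
\item[(a)] For every graded algebra $H$, every twisted tensor product $A$ of $S$
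and $H$, and all parameter functions, Conditions {\rm(1)--(3)} imply that $\chlk$
is a PBW deformation of $A$.
\item[(b)] $Z$ is a test set.
\end{itemize}
\end{thm}

\begin{remark}
The failure of (a) is witnessed by an algebra $H$ that may have elements of
positive degree. If $A$ is fixed, or if $H$ ranges only over algebras in degree
zero or over group algebras, we prove that test sets suffice but make no claim
that they are necessary.
\end{remark}

\subsection*{Quadratic algebras}
Suppose that $V$ lies in degree one, $R\subset V\ot V$, and $H$ lies in degree zero.
Then $\sigma$ takes values in $V\ot H$ and $\lambda$ takes values in $H$, and
$\kappa=\alpha+\beta$ with $\alpha:R\to V\ot H$ and $\beta:R\to H$.
The syzygies of degree three form the space $K=(R\ot V)\cap(V\ot R)$, where $x\in K$
corresponds to its copy in $[R]V$ minus its copy in $V[R]$.
Extend $\sigma,\lambda,\alpha,\beta$ right $H$-linearly, let $m$ be the
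multiplication of $H$, and set
\[
\sigma_2=(1\ot\sigma)(\sigma\ot1),\qquad
\xi=(1\ot\sigma)(\alpha\ot1)-1\ot\alpha .
\]

\begin{cor}\label{cor:six}
Suppose that $K$ is a test set, as it is when $\Tor_3^S(k,k)$ lies in degree three.
Then $\cH_{\lambda,\alpha+\beta}$ is a PBW deformation of $A$ if and only if
\begin{itemize}
\item[(i)] $\lambda(m\ot1)=m(1\ot\lambda)+\lambda(1\ot\sigma)$ on $H\ot H\ot V$,
\item[(ii)] $\beta\sigma_2-m(1\ot\beta)=\lambda(1\ot\alpha)-\lambda(\lambda\ot1)$
on $H\ot R$,
\item[(iii)] $\sigma(1\ot\alpha)-\alpha\sigma_2
=\sigma(\lambda\ot1)+(1\ot\lambda)(\sigma\ot1)$ on $H\ot R$,
\item[(iv)] $\alpha\xi+(1\ot\lambda)(\alpha\ot1)=1\ot\beta-\sigma(\beta\ot1)$ on $K$,
\item[(v)] $\beta\xi=-\lambda(\beta\ot1)$ on $K$,
\item[(vi)] $\xi(K)\subset R\ot H$,
\end{itemize}
where {\rm(vi)} ensures that the maps in {\rm(iv)} and {\rm(v)} are defined.
\end{cor}

\begin{proof}
For $y\in L_{\le2}$, we have $\nu(y)=0$ exactly when
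\[
y_2\in R\ot H,\qquad y_1+\alpha(y_2)=0,\qquad y_0+\beta(y_2)=0 .
\]
The argument of $\nu$ in Condition (1) has no term of degree one, since $A$ is
associative, and its term of degree zero gives (i).
The components of the argument in Condition (2) are the values on $h\ot r$ of
\begin{align*}
y_2&=\sigma_2,\\
y_1&=\sigma(\lambda\ot1)+(1\ot\lambda)(\sigma\ot1)-\sigma(1\ot\alpha),\\
y_0&=\lambda(\lambda\ot1)-\lambda(1\ot\alpha)-m(1\ot\beta).
\end{align*}
Here $\sigma_2(h\ot r)\in R\ot H$ because $hr=0$ in $A$, so we obtain (ii) and (iii).
The components of the argument in Condition (3) are the values on $x\in K$ of
\[
y_2=\xi,\qquad
y_1=(1\ot\lambda)(\alpha\ot1)+\sigma(\beta\ot1)-1\ot\beta,\qquad
y_0=\lambda(\beta\ot1).
\]
These give (vi), (iv), and (v).
\end{proof}

For $H=kG$, these are the six conditions in the main theorem of~\cite{SW1}.
A Koszul algebra has $\Tor_3^S(k,k)$ in degree three, so that theorem is a
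special case of the corollary.

\subsection*{Arbitrary graded rings}
Return to a free algebra $T$ over a commutative ring $\kk$, with generators in any
degrees $\ge0$ and homogeneous relations $r_i$. Choose $\kappa_i\in T_{<|r_i|}$
and set
\[
A=T/(r_i),\qquad \cH=T/(r_i-\kappa_i).
\]
Every graded ring has such a presentation, as does every filtered ring with
associated graded ring $A$. In this setting let $\tmu:P\to T$ be the bimodule map
$[r_i]\mapsto r_i-\kappa_i$, and let $W_n=\tmu(P_{\le n})$.

\begin{thm}\label{thm:ring}
The canonical surjection $A\to\gr\cH$ is bijective if and only if
\begin{equation}\label{eq:jacobi}
W_j\cap T_{<j}=W_{j-1}
\end{equation}
for every $j\ge1$ such that some generator or relation has degree $j$ or
$\Tor_3^A(A_0,A_0)_j\ne0$.
\end{thm}

Nothing is assumed about the ring $A_0$ or about the $A_0$-bimodules $A_n$.

\section{Liftings and obstructions}\label{sec:lift}

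We first isolate the obstruction to lifting syzygies. We then study the
product~$*$.

\subsection*{The first obstruction}
Let $M$ and $L$ be graded modules over a commutative ring, and let $\mu:M\to L$
be a graded linear map. Let $\tmu:M\to L$ be a linear map such that $\tmu-\mu$
lowers degree. Put $W_n=\tmu(M_{\le n})$ and $W=\tmu(M)$.
We say that $z\in(\Ker\mu)_j$ \emph{lifts} if $\tmu(z)\in W_{j-1}$.
Part (a) below is the usual criterion for standard bases. The map in part (b) is
the first nonzero differential in the spectral sequence of the filtered map $\tmu$.

\begin{lemma}\label{lem:lift}
{\rm(a)} Every homogeneous element of $\Ker\mu$ lifts if and only if the leading
component of every nonzero element of $W$ lies in $\Ima\mu$.

{\rm(b)} If these conditions fail, there are an integer $m\ge1$ and a nonzero
linear map $\partial:\Ker\mu\to L/\Ima\mu$ of degree $-m$ with the following
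property. For each $z\in(\Ker\mu)_j$ there is some $y\in L_{\le j-m}$ with
$\tmu(z)-y\in W_{j-1}$, and for every such $y$ the class of $y_{j-m}$ is
$\partial z$. In particular, $\partial$ vanishes on elements that lift.
\end{lemma}

\begin{proof}
(a) Suppose that all elements lift. Given $0\ne y\in W$, write $y=\tmu(p)$ with
$p\in M_{\le n}$ and $n$ minimal. If $\mu(p_n)$ were zero, $p_n$ would lift and
$y$ would lie in $W_{n-1}$. So $\mu(p_n)$ is the leading component of $y$.
Conversely, suppose that leading components lie in $\Ima\mu$.
For $y\in W\cap L_{\le n}$, write $y_n=\mu(p)$ with $p\in M_n$. Then
$y-\tmu(p)\in W\cap L_{<n}$, and induction gives $W\cap L_{\le n}=W_n$.
Every $z\in(\Ker\mu)_j$ has $\tmu(z)\in W\cap L_{<j}$, so it lifts.

(b) Consider the integers $m\ge1$ such that
\begin{equation}\label{eq:order}
\tmu\big((\Ker\mu)_j\big)\subset W_{j-1}+L_{\le j-m}\qquad\text{for all }j.
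\end{equation}
This holds for $m=1$. It fails for $m>j$ if some element of degree $j$ does not
lift. Let $m$ be the largest such integer.

To see that the stated rule defines a linear map $\partial$, we must show that
$y_{j-m}\in\Ima\mu$ whenever $y\in W_{j-1}\cap L_{\le j-m}$.
Write $y=\tmu(p)$ with $p\in M_{\le n}$ and $n\le j-1$.
If $n>j-m$, then $\mu(p_n)=y_n=0$, so \eqref{eq:order} gives
$y\in W_{n-1}+L_{\le n-m}$. Since $n-m<j-m$, we may replace $y$ by an element of
$W_{n-1}\cap L_{\le j-m}$ without changing $y_{j-m}$.
Repeating this, we reach $y\in W_{j-m}$, and then $y_{j-m}\in\Ima\mu$.

If $\partial z=0$, then $y_{j-m}=\mu(p)$ for some $p\in M_{j-m}$. Subtracting
$\tmu(p)\in W_{j-1}$ from $y$ shows that $\tmu(z)\in W_{j-1}+L_{\le j-m-1}$.
So $\partial\ne0$ by the maximality of $m$.
\end{proof}

\subsection*{Associativity}
We return to $L=T\ot H$ and the map $\tmu$ of~\eqref{eq:tmu}.
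Induction using~\eqref{eq:star} shows that $1$ is a unit for $*$ and that
\begin{equation}\label{eq:rules}
(ax)*y=a(x*y),\qquad x*(yh)=(x*y)h,\qquad x*(by)=(x*b)*y
\end{equation}
for $a,b\in T$, $h\in H$, and $x,y\in L$.
In particular $\tmu$ is a map of $T$-$H$-bimodules, and
$T_iW_nH_l\subset W_{i+n+l}$. Write $(x,y,w)=(x*y)*w-x*(y*w)$ for the associator.

\begin{lemma}\label{lem:ideal}
Assume Conditions {\rm(1)} and {\rm(2)} of Theorem~\ref{thm:main}.
Then for all $i,j,l,n$,
\begin{itemize}
\item[(a)] $(L_{\le i},L_{\le j},L_{\le l})\subset W_{i+j+l}$,
\item[(b)] $W_n*L_{\le l}\subset W_{n+l}$,
\item[(c)] $L_{\le l}*W_n\subset W_{n+l}$.
\end{itemize}
Moreover, $\Ker\Phi=W$.
\end{lemma}

\begin{proof}
By~\eqref{eq:nu}, the two conditions imply, for homogeneous arguments, that
\[
(g,h,v)\in W_{|g|+|h|+|v|}\qquad\text{and}\qquad h*\tr\in W_{|h|+|r|}.
\]
We prove (a) and (b) together for a last argument $w=v_1\cdots v_s\ot h'$ with
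homogeneous factors, by induction on $s$.
For a given $w$, statement (b) follows from statement (a), since
\[
\big(a(\tr*y)\big)*w=a\big(\tr*(y*w)\big)+a\,(\tr,y,w).
\]
By~\eqref{eq:rules}, associators are left $T$-linear in the first argument, and
$(x,b\ot h,w)=(x*b,h,w)$. So it is enough to prove (a) for $(g,h,w)$ with
$g,h\in H$. This associator vanishes if $s=0$. If $w=vw'$, then
\eqref{eq:rules} gives
\[
(g,h,vw')=(g,h,v)*w'+(g,\,h*v,\,w').
\]
Both terms lie in $W_{|g|+|h|+|w|}$ by the inductive hypothesis for $w'$.

For (c), we have $x*\big(a(\tr*y)\big)=(x*a)*(\tr*y)$. By left $T$-linearity it
is enough to treat
\[
g*(\tr*y)=(g*\tr)*y-(g,\tr,y)\qquad(g\in H),
\]
and here (a) and (b) apply.

Thus $L/W$ is an associative algebra. It receives algebra homomorphisms from $T$
and $H$ that satisfy the relations of $\chlk$. The resulting map $\chlk\to L/W$,
composed with $\Phi$, is the quotient map. Hence $\Ker\Phi\subset W$, and the
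reverse inclusion was noted in Section~\ref{sec:PBW}.
\end{proof}

\section{Homology of the bimodule of syzygies}\label{sec:hom}

We need two facts about $\Pi$. The first locates its generators, and the second
embeds it in a free bimodule with left free quotient.

\begin{lemma}\label{lem:tor}
Let $A=T/I$ be a graded algebra over a commutative ring $\kk$, presented as in
Section~\ref{sec:PBW}, and let $j\ge1$. Then
\[
\Pi_j\big/(A_+\Pi_++\Pi_+A_+)_j\cong\Tor_3^A(A_0,A_0)_j
\]
in each of the following cases:
\begin{itemize}
\item[(a)] no generator and no relation has degree $j$;
\item[(b)] $\kk$ is a field, $A_0=\kk$, and the presentation is minimal.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cC=T_T(P)$ be the Shafarevich complex. It is the free $\kk$-algebra whose
letters are the generators of $T$, in homological degree~0, and the symbols
$[r_i]$, in homological degree~1. Its differential is the graded derivation with
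$[r_i]\mapsto r_i$. It preserves the internal degree, and
$\Ho_0(\cC)=A$ and $\Ho_1(\cC)=\Pi$.

Call a letter positive if its internal degree is positive. The ideal $\cC_+$ of
positive internal degree is spanned by the words containing a positive letter.
Cutting each such word before its last positive letter shows that $\cC_+$ is a
free left $\cC$-module, with basis the words whose only positive letter is the
first. All homological degrees are nonnegative, so filtering this basis by
homological degree makes $\cC_+$ a semifree differential graded module.
The same basis shows that multiplication identifies $\cC_+\ot_{\cC}\cC_+$ with
$\cC_+^2$, the span of the words with at least two positive letters.
The Eilenberg--Moore spectral sequence~\cite{GM} therefore takes the form
\[
E^2_{p,q}=\Tor_p^{\Ho(\cC)}\big(\Ho(\cC_+),\Ho(\cC_+)\big)_q
\ \Longrightarrow\ \Ho_{p+q}(\cC_+^2),
\]
where $q$ is the homological degree. It lies in the first quadrant and respects
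the internal degree.

The part of homological degree zero of a free resolution over $\Ho(\cC)$ is a
free resolution over $A$. Hence $E^2_{1,0}=\Tor_1^A(A_+,A_+)$. This is
$\Tor_3^A(A_0,A_0)$, by shifting dimension in each variable along
$0\to A_+\to A\to A_0\to0$. The term $E^2_{0,1}$ is spanned by the images of
$A_+\ot_{\kk}\Pi_+$ and $\Pi_+\ot_{\kk}A_+$, and the edge map is multiplication.
We obtain an exact sequence
\[
(A_+\ot_{\kk}\Pi_+)\oplus(\Pi_+\ot_{\kk}A_+)\longrightarrow \Ho_1(\cC_+^2)
\longrightarrow\Tor_3^A(A_0,A_0)\longrightarrow0 .
\]

It remains to see that $\Ho_1(\cC_+^2)\to\Ho_1(\cC_+)=\Pi_+$ is bijective in
degree $j$. In case (a) no letter has degree $j$, so $\cC_+^2$ and $\cC_+$
coincide in that degree. In case (b), $\cC_+/\cC_+^2=V\oplus[R]$ has zero
differential, so the sequence
$0\to\Ho_1(\cC_+^2)\to\Pi\to[R]$ is exact.
Its last map is zero because $R\cap(T_+I+IT_+)=0$.
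\end{proof}

\begin{lemma}\label{lem:conormal}
For $S=T/I$ as in Section~\ref{sec:PBW}, the sequence of bimodules
\[
0\longrightarrow\Pi\longrightarrow S\ot R\ot S\stackrel{\mu}{\longrightarrow}
I/I^2\longrightarrow0
\]
is exact, and $I/I^2$ is left free.
\end{lemma}

\begin{proof}
A graded left ideal in a tensor algebra has a homogeneous basis as a left module.
Hence $I/I^2=S\ot_TI$ is left free, and multiplication $I\ot_TI\to T$ is injective.
We have $S\ot R\ot S=P/(IP+PI)$ and $\mu(IP+PI)=I^2$, so only injectivity on $\Pi$
needs proof. Let $z$ be a syzygy in $IP+PI$. Modulo trivial syzygies, $z$ lies in
$IP$, so we may suppose that it is the image of some $\zeta\in I\ot_TP$.
The element $(1\ot\mu)\zeta$ of $I\ot_TI$ multiplies to $\mu(z)=0$, so it is zero.
By right exactness of the tensor product, $\zeta$ comes from $I\ot_T\Ker\mu$.
Thus $z\in I\Ker\mu$, and $z$ is zero in $\Pi$.
\end{proof}

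\section{Homological PBW conditions}\label{sec:proofs}

We now prove the three theorems of Section~\ref{sec:PBW}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The arguments of $\nu$ in Conditions (1)--(3) lie in $\Ker\Phi$, and
$\Phi\nu=\Phi$. If $\Phi$ is injective on $L'$, the conditions follow.

Conversely, assume the conditions. We apply Lemma~\ref{lem:lift} to the map
$\tmu:P\ot H\to L$. Its graded part $\mu\ot1$ has kernel $(\Ker\mu)\ot H$, image
$I\ot H$, and cokernel $A$. Suppose that some homogeneous element of the kernel
does not lift, and let
\[
\partial:(\Ker\mu)\ot H\longrightarrow A
\]
be the nonzero map of degree $-m$ given by the lemma.
Since $\tmu$ is a $T$-$H$-bimodule map and $T_iW_nH_l\subset W_{i+n+l}$, the map
$\partial$ is left $T$-linear and right $H$-linear.
In particular, its restriction to $\Ker\mu=(\Ker\mu)\ot1$ is nonzero.

This restriction is also right $T$-linear. Indeed, let $z\in(\Ker\mu)_j$ and let
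$b\in T$ be homogeneous. Choose $y\in L_{\le j-m}$ with $\tmu(z)-y\in W_{j-1}$.
By~\eqref{eq:rules} we have $\tmu(zb)=\tmu(z)*b$, so Lemma~\ref{lem:ideal}(b) gives
\[
\tmu(zb)-y*b\in W_{j+|b|-1}.
\]
The component of $y*b$ of degree $j+|b|-m$ maps to $(\partial z)b$ in $A$.
Hence $\partial(zb)=(\partial z)b$.

The trivial syzygies are generated as a bimodule by the elements
$z=rb[r']-[r]br'$ with $r,r'\in R$ and $b\in T$ homogeneous. For these,
\[
\tmu(z)=r*(b\tr')-\tr*(br')=\kappa(r)*(b\tr')-\tr*\big(b\kappa(r')\big).
\]
Since $\kappa$ lowers degree, the first term on the right lies in $W_{|z|-1}$ by
Lemma~\ref{lem:ideal}(c), and the second does by definition. So $\partial z=0$.
Finally, if $z=\sum a[r]b$ lies in $Z$, then
$\tmu(z)=-\sum a(\kappa(r)*b)$ lies in $L_{<|z|}$.
By Condition (3) and~\eqref{eq:nu} it lies in $W_{|z|-1}$, so again $\partial z=0$.

Thus $\partial$ induces a nonzero $S$-bimodule homomorphism $Q_Z\to A$ of negative
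degree, contrary to hypothesis. Therefore every homogeneous element of the kernel
lifts. By Lemma~\ref{lem:lift}(a), the leading component of every nonzero element
of $W$ lies in $I\ot H$, so $W\cap L'=0$. As $W=\Ker\Phi$ by Lemma~\ref{lem:ideal},
the algebra $\chlk$ is a PBW deformation.

For the last statement, lift a homogeneous basis of $V$ to elements of $\cH$ of
the same filtered degrees. Together with the map $H\to\cH$, this defines a filtered
map $\Psi:L\to\cH$ whose associated graded map is the projection $L\to A$.
So the $n$-th filtered piece of $\cH$ is $\Psi(L_{\le n})$.
For homogeneous $h,v,r$, the elements $\Psi(h)\Psi(v)-\Psi\sigma(h\ot v)$ and
$\Psi(r)$ have filtered degrees less than $|h|+|v|$ and $|r|$.
We may therefore choose parameter functions, on homogeneous bases, so that these
elements equal $\Psi\lambda(h\ot v)$ and $\Psi\kappa(r)$.
This gives a filtered homomorphism $\chlk\to\cH$ for which the composite
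$A\to\gr\chlk\to\gr\cH\cong A$ is the identity.
The first arrow is surjective, so both are bijective.
Hence $\chlk$ is a PBW deformation and is isomorphic to $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:main} shows that (b) implies (a).
Suppose that $Z$ is not a test set. Then there are a left free bimodule $X$ and a
nonzero bimodule map $f:\Pi\to X$ of negative degree that vanishes on $Z$.
After raising all degrees in $X$, we may assume that $f$ has degree $-1$.
Let $N$ be the bimodule $S\ot R\ot S$ with all degrees lowered by one, and form
the $\NN$-graded bimodule
\[
X'=(X\oplus N)\big/\{(f(z),-z):z\in\Pi\}.
\]
By Lemma~\ref{lem:conormal}, $X$ embeds in $X'$ with quotient a shift of $I/I^2$.
Hence $X'$ is left free. Write $X'=S\ot M$, where $M$ is the span of a homogeneous
basis.

Let $A=S\oplus X'$ be the trivial extension algebra, in which $(X')^2=0$.
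It is a twisted tensor product of $S$ and the subalgebra $H=k\oplus M$.
Take $\lambda=0$, and let $\kappa(r)\in T'\ot M\cong X'$ be the class of
$1\ot r\ot1\in N$. For homogeneous $r$ this has degree $|r|-1$.

Since $\sigma(M\ot V)\subset T\ot M$ and $M^2=0$, we have
\[
(T\ot M)*T\subset T\ot M\qquad\text{and}\qquad(T\ot M)*(T\ot M)=0 .
\]
So $\tmu$ agrees with $\mu\ot1$ on $P\ot M$, and on $T\ot M$ the map $\nu$ is just
the projection onto $T'\ot M\cong X'$. Since $\lambda=0$, this projection takes
the operation $y\mapsto y*b$ to the right action of $b$ on $X'$.

Condition (1) is clear if $g$ or $h$ is $1$, and both of its terms vanish if
$g,h\in M$. Condition (2) holds for $h=1$ because $\theta(r)=[r]$.
For $h\in M$, it holds because $h*\tr=h*r$ projects to $hr=0$ in $X'$.
For any syzygy $z=\sum a[r]b$, the element
\[
\nu\Big(\sum a(\kappa(r)*b)\Big)
\]
is the class of $z\in N$ in $X'$, which is $f(z)$.
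Thus Condition (3) holds for $Z$. But for a syzygy with $f(z)\ne0$, the displayed
element is a nonzero element of $L'\cap\Ker\Phi$.
So $\cH_{0,\kappa}$ is not a PBW deformation, and (a) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Here $\cH=T/W$, and the kernel of $T\to\gr\cH$ is spanned by the leading
components of elements of $W$. By Lemma~\ref{lem:lift}(a), the map $A\to\gr\cH$
is bijective if and only if all syzygies lift.
For $p\in P_{\le j}$, we have $\tmu(p)\in T_{<j}$ exactly when $p_j$ is a syzygy.
So \eqref{eq:jacobi} says that all syzygies of degree $j$ lift.
This proves necessity.

For sufficiency, note that the syzygies that lift span a subbimodule of $\Ker\mu$,
because $\tmu$ is a bimodule map. Trivial syzygies lift, since
$\mu(p)p'-p\mu(p')$ is the top component of the element
$\tmu(p)p'-p\tmu(p')$ of $\Ker\tmu$.
Syzygies of degree zero lift, since $\tmu=\mu$ in that degree.
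Now induct on the degree $j\ge1$. If $j$ is one of the degrees listed in the
theorem, the syzygies of degree $j$ lift by hypothesis.
If not, Lemma~\ref{lem:tor}(a) shows that each is a sum of trivial syzygies and
multiples of syzygies of smaller degree, so again it lifts.
\end{proof}

\section{Application: Actions on commutative algebras}\label{sec:comm}

For commutative $S$, deciding whether $Z$ is a test set becomes a computation
in commutative algebra. The algebra $H$ and the deformations remain
noncommutative in general.

Let $V$ be finite dimensional and in degree one. Let $S=S(V)/\mathfrak q$, where
$\mathfrak q$ is minimally generated by forms $q_1,\dots,q_m$ of degree at
least~2. A minimal presentation of $S$ has $R$ spanned by the space $C$ of
commutators $vw-wv$ and by homogeneous lifts $\hat q_i\in T$ of the $q_i$.
Put $P^c=T\ot C\ot T\subset P$. Let $Z_0$ consist of
\begin{itemize}
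\item the syzygies of degree three in $P^c$, that is, the Jacobi identities, and
\item for each $i$ and each $v$ in a basis of $V$, one syzygy of the form
$v[\hat q_i]-[\hat q_i]v-p$ with $p\in P^c$.
\end{itemize}
Let $E$ be the first Koszul homology of $q_1,\dots,q_m$ over $S(V)$.
It is the graded $S$-module of cycles $\sum s_ie_i$, where $\sum s_iq_i=0$ and
$|e_i|=|q_i|$, modulo the boundaries, which are generated by the elements
$q_ie_j-q_je_i$. We regard $E$ as a symmetric bimodule.
The next lemma is a bimodule form of the classical relation between $\Tor_3$ and
Koszul homology; compare~\cite{As}.

\begin{lemma}\label{lem:comm}
There is an isomorphism of graded bimodules $Q_{Z_0}\cong E$.
\end{lemma}

\begin{proof}
Write $\bar a$ for the image of $a\in T$ in $S(V)$.
Define $\ab:P\to\bigoplus_iS(V)e_i$ by $\ab(P^c)=0$ and
$\ab(a[\hat q_i]b)=\bar a\bar be_i$.
The image $\ab(p)$ is a cycle exactly when $\mu(p)$ lies in the commutator ideal
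$\mu(P^c)$. So $\ab$ maps $\Ker\mu$ onto the cycles. It maps the span of the
trivial syzygies onto the boundaries, and it kills $Z_0$.
It therefore induces a surjection $Q_{Z_0}\to E$.

Let $U\subset\Ker\mu$ be the subbimodule generated by $Z_0$ and the trivial
syzygies. For injectivity it suffices to show that a syzygy $z$ with $\ab(z)=0$
lies in $U$. The second family in $Z_0$ lets us write
$z\equiv\sum a_i[\hat q_i]$ modulo $U+P^c$, with all $\bar a_i=0$.
Then $a_i=\mu(p_i)$ for some $p_i\in P^c$, and
$a_i[\hat q_i]\equiv p_i\hat q_i\in P^c$ modulo trivial syzygies.
So modulo $U$ we may assume that $z\in P^c$, that is, that $z$ is a syzygy of the
polynomial ring $S(V)$. Since $\Tor_3^{S(V)}(k,k)$ lies in degree three,
\eqref{eq:tor} shows that $z$ is generated by trivial syzygies and the first
family in $Z_0$.
\end{proof}

\begin{thm}\label{thm:comm}
Let $Z=Z_0\cup Z_1$ be a set of syzygies, and let $E_Z$ be the quotient of $E$ by
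the submodule generated by the classes of $Z_1$.
\begin{itemize}
\item[(a)] $Z$ is a test set if and only if $\Hom_S(E_Z,S)$ vanishes in negative
degrees.
\item[(b)] If $S$ is a domain with fraction field $F$, then $Z$ is a test set as
soon as $Z_1$ spans $F\ot_SE$. This can be achieved with $Z_1$ of cardinality
$m-\operatorname{ht}\mathfrak q$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:comm}, $Q_Z\cong E_Z$.
A nonzero map $E_Z\to S$ of negative degree is a bimodule map to the left free
bimodule $S$. Conversely, take a nonzero bimodule map of negative degree from
$E_Z$ to a left free bimodule. One of its coordinates with respect to a
homogeneous basis is a nonzero module map $E_Z\to S$. Its degree is negative,
because the basis elements have nonnegative degrees. This proves (a).

In (b) the module $E_Z$ is torsion, so $\Hom_S(E_Z,S)=0$.
Let $c=\operatorname{ht}\mathfrak q$. In the regular local ring
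$S(V)_{\mathfrak q}$, an invertible change of generators turns
$q_1,\dots,q_m$ into a regular system of $c$ parameters followed by $m-c$ zeros.
Hence $F\ot_SE\cong F^{m-c}$, and a basis may be chosen among the homogeneous
elements of $E$.
\end{proof}

Thus for a domain, the number of syzygies to be checked beyond $Z_0$ is at most
$m-\operatorname{ht}\mathfrak q$, however large $\Tor_3^S(k,k)$ is.
If $S$ is quadratic, then $Z_0\subset K$. In that case the syzygies of degree
three form a test set exactly when $\Hom_S(E/SE_3,S)$ vanishes in negative degrees.

\begin{example}\label{ex:HU}
Fix $n\ge2$. Let $Y=(y_{ij})$ be a generic alternating matrix of size $2n+1$, let
$w_1,\dots,w_{2n+1}$ be further variables, and set
\[
S=k[Y,w]/(q_1,\dots,q_{2n+1}),\qquad q_i=\sum_jy_{ij}w_j .
\]
These quadratic algebras are almost complete intersections of Huneke and
Ulrich~\cite{HU}, and they carry actions of $\mathrm{GL}_{2n+1}(k)$.
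We use two known facts about the ideal $J\subset k[Y]$ generated by the signed
Pfaffians $\pi_1,\dots,\pi_{2n+1}$ of order $2n$.
First, $Y$ is a presentation matrix for $J$, and the kernel of $Y$ is generated by
the vector $(\pi_i)$~\cite{BE}.
Second, the symmetric algebra of $J$ equals its Rees algebra~\cite{Hu}.
It follows that $S$ is the Rees algebra of $J$, hence a domain.

There is a cycle $\sum w_ie_i$ of degree three. After $w_1$ is inverted, it
expresses $q_1$ in terms of the other $q_i$, and the equations
$q_2=\dots=q_{2n+1}=0$ solve for $y_{21},\dots,y_{2n+1,1}$.
So $\mathfrak q$ has height $2n$, and $F\ot_SE$ has dimension one.
This cycle spans it, since boundaries have coefficients in $\mathfrak q$ and
$w_1\notin\mathfrak q$. By Theorem~\ref{thm:comm}, $K$ is a test set.
The six conditions of Corollary~\ref{cor:six} therefore characterize the PBW
deformations of $S\rtimes G$ for every group $G$ acting by graded automorphisms.

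On the other hand, consider the cycle $\sum\pi_ie_i$, of degree $n+2$.
Grade by degree in $w$, giving each $e_i$ degree one.
There are no nonzero cycles of $w$-degree zero and no nonzero boundaries of
$w$-degree one, and the cycles of $w$-degree one are the $k[Y]$-multiples of
$\sum\pi_ie_i$. So this cycle is nonzero in $E/S_+E$.
By Lemma~\ref{lem:comm} and~\eqref{eq:tor},
\[
\Tor_3^S(k,k)_{n+2}\ne0 .
\]
Thus $S$ is not Koszul. The bound of~\cite{CS,ASS} calls for syzygies of degree at
least $n+2$, although those of degree three suffice.
\end{example}

\section{Comparison of Koszul and non-Koszul settings}\label{sec:sharp}

In Example~\ref{ex:HU} the higher syzygies impose nothing new.
We end with the opposite behavior, for finite groups and with the deformation of
the action as its cause. The algebra below is obtained by adding a generator $u$
to an example of Cassidy and Shelton~\cite{CS}:
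\[
S=k\langle c,d,u,x,y\rangle/(xy-yx,\ uy-yu,\ cx,\ cu,\ xd).
\]
For each $n\ge0$ it has a syzygy of degree $n+3$,
\[
z_n=[cx]y^nd-\sum_{i=0}^{n-1}cy^i[xy-yx]y^{n-1-i}d-cy^n[xd].
\]

\begin{prop}\label{prop:sharp}
The syzygies $z_0,z_1,\dots$ represent a basis of $\Tor_3^S(k,k)$.
Suppose that $k$ has characteristic $p>0$. Let $n\ge1$, and let
$G=(\mathbb Z/p)^{n+1}$ act trivially on $S$.
Then there are parameter functions $\lambda,\kappa$ for $S\rtimes G$ such that
\begin{itemize}
\item[(a)] Conditions {\rm(1)} and {\rm(2)} hold, and Condition {\rm(3)} holds for
$z_0,\dots,z_{n-1}$ but fails for $z_n$;
\item[(b)] $\cH_{0,\kappa}$ is a PBW deformation of $S\rtimes G$, while $\chlk$
is not.
\end{itemize}
\end{prop}

\begin{proof}
Consider the reductions $xy\to yx$, $uy\to yu$, $xd\to0$, $cy^ix\to0$, and
$cy^iu\to0$ for $i\ge0$, all valid in $S$. Their only ambiguities are $cy^ixy$,
$cy^iuy$, and $cy^ixd$, and each resolves to zero.
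By the Diamond Lemma~\cite{Be}, the irreducible words form a basis of $S$.
We take their span as $T'$.

Let $\Omega$ be the kernel of the map $S\ot R\to S\ot V$ in the minimal resolution
of the left module $k$, so that $\Tor_3^S(k,k)=\Omega/S_+\Omega$.
Write $s_1,\dots,s_5$ for the coefficients of the five relations, in the order
listed. Then $\Omega$ is defined by
\[
s_1y=s_3c,\qquad s_2y=s_4c,\qquad s_1x+s_2u=0,\qquad s_5x=0 .
\]
Right multiplication by $c$ takes distinct basis words to distinct basis words
ending in $c$. Right multiplication by $y$ inserts $y$ before the longest suffix
in $x$ and $u$, so it takes distinct basis words to distinct basis words not ending
in $c$. Hence $s_1=s_2=s_3=s_4=0$.
Right multiplication by $x$ kills the basis words ending in some $cy^i$ and takes
the others to distinct basis words.
So the elements $cy^i\ot xd$ form a basis of $\Omega/S_+\Omega$.
The composite $\Pi\to S\ot R\ot S\to S\ot R\ot k$ is left $S$-linear, takes values
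in $\Omega$, kills $\Pi S_+$, and sends $z_i$ to $-cy^i\ot xd$.
Thus $z_i$ is nonzero in $\Pi/(S_+\Pi+\Pi S_+)$, and the first claim follows
from~\eqref{eq:tor}.

Identify $kG$ with $k[t_0,\dots,t_n]/(t_0^p,\dots,t_n^p)$.
Since the characteristic is $p$, there is a derivation $\delta$ of $kG$ with
$\delta(t_i)=t_{i+1}$ for $i<n$ and $\delta(t_n)=0$.
Put $e=(t_0\cdots t_{n-1})^{p-1}$, so that $t_ie=0$ for $i<n$ and $t_ne\ne0$. Set
\[
\lambda(h\ot y)=\delta(h),\qquad \kappa(cu)=t_0,\qquad \kappa(xd)=u\ot e,
\]
and let $\lambda$ and $\kappa$ vanish on the other generators and relations.
Condition (1) is the Leibniz rule for $\delta$.
For each of the five relations we have $h*\tr=\tr h$, because $kG$ is commutative
and the two terms involving $\delta(h)$ cancel in each commutator.
This gives Condition (2).

For $z_j$, the argument of $\nu$ in Condition (3) is $-cy^ju\ot e$. We may choose
\[
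\theta(cy^ju)=[cu]y^j-\sum_{i=0}^{j-1}cy^i[uy-yu]y^{j-1-i}.
\]
Then
\[
\nu(cy^ju\ot e)=t_0*(y^j\ot e)
=\sum_{i=0}^j\binom{j}{i}\,y^{j-i}\ot\delta^i(t_0)\,e .
\]
This is zero for $j<n$ and equals $t_ne\ne0$ for $j=n$, which proves (a).
If $\delta$ is replaced by $0$, then Conditions (1) and (2) still hold, and the
last expression is $y^j\ot t_0e=0$ for every $j$.
Now (b) follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The parameters in Proposition~\ref{prop:sharp} satisfy all six conditions of
Corollary~\ref{cor:six}, since $z_0$ spans $K$.
So the Koszul hypothesis in~\cite{SW1} cannot simply be deleted.
For this one algebra $S$, no finite set of the syzygies $z_n$ tests the PBW
property for all finite groups.
\end{remark}

\end{document}
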